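\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ep}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Greedy}{\texttt{GreedyMinor}}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of Spectral Subspace Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Schild proved that, for any $d$-dimensional space of demands, a weighted graph has a reweighted minor with $O(d\log d/\ep^2)$ edges that preserves the electrical energy of every demand in the space up to a factor $1\pm\ep$. We give a short deterministic proof, which also improves the bound to the optimal $O(d/\ep^2)$. Each edge can be modified in two ways that have exactly opposite effects on all energies, and at least one of the two removes the edge. As long as the graph is large, one of these modifications lowers a single potential function. The only tools needed are the Sherman--Morrison formula and the Cauchy--Schwarz inequality.
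\end{abstract}

\section{Introduction}

A large resistor network can be replaced by a small one when only a low-dimensional family of demands is of interest. Li and Schild \cite{LS18} made this precise with the following notion.

\begin{definition}[Spectral subspace sparsifiers \cite{LS18}]
Let $G$ be a connected weighted graph, let $\mc S\subseteq\R^{V(G)}$ be a subspace orthogonal to the all-ones vector $\one$, and let $\ep\in(0,1)$. A \emph{reweighted minor} $H$ of $G$ arises by deleting edges, contracting edges, and giving new positive weights to the others. For $x\in\R^{V(G)}$, define $x_H\in\R^{V(H)}$ by summing $x$ over each set of merged vertices. We call $H$ an $(\mc S,\ep)$-\emph{spectral subspace sparsifier} of $G$ if
\[
(1-\ep)\,x^TL_G^+x\;\le\;x_H^TL_H^+x_H\;\le\;(1+\ep)\,x^TL_G^+x
\qquad\text{for all }x\in\mc S.
\]
\end{definition}

The main theorem of \cite{LS18} (Theorem 1.2 there) provides such a sparsifier with $O(d\log d/\ep^2)$ edges, where $d=\dim\mc S$. Its proof builds on \cite{Sch17}. It splits edges in series or in parallel to keep leverage scores away from $0$ and $1$, conditions a random spanning tree on low-energy edges, and undoes the splits. The matrix Freedman inequality bounds the error, and Azuma's inequality bounds the time it takes for edges to disappear. Forster, Goranci, Liu, Peng, Sun and Ye \cite{FGL21} adapted this approach to compute Schur complement sparsifiers in the distributed setting, with independent sampling in place of the spanning tree. We know of no earlier proof that avoids matrix concentration or the factor $\log d$.

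For ordinary spectral sparsifiers, Batson, Spielman and Srivastava \cite{BSS12} removed the corresponding logarithm with barrier functions, and several other proofs have followed \cite{ALO15,RR20,LWZ24,Vau26}. These results concern matrices that depend linearly on the edge weights, and they produce subgraphs. In the present problem the energies are nonlinear in the weights, and subgraphs do not suffice: a demand between the ends of a long path uses every edge.

\subsection{Our Results}

We prove the theorem of Li and Schild in the following stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a connected weighted graph, let $\mc S\perp\one$ be a subspace of $\R^{V(G)}$ of dimension $d\ge1$, and let $\ep\in(0,1)$. Then $G$ has an $(\mc S,\ep)$-spectral subspace sparsifier with at most $\lceil 900\,d/\ep^2\rceil$ edges.\footnote{Connectivity is implicit in \cite{LS18}. If $G$ is disconnected and $\mc S\subseteq\operatorname{im}L_G$, our proof applies with $\operatorname{im}L_H$ in place of $\one^\perp$ and with ``connected'' read as ``having as many components as $G$.''}
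\end{theorem}

In particular, the Schur complement onto any $k$ terminals is approximated by a minor with $O(k/\ep^2)$ edges. The bound is optimal up to the constant. To see this, take $G=K_n$ and $\mc S=\one^\perp$. A sparsifier cannot merge two vertices, since the demand between them would then have energy zero. It is therefore an ordinary spectral sparsifier of $K_n$, and these need $\Omega(n/\ep^2)$ edges when $n$ is large in terms of $\ep$ \cite[Section 4]{BSS12}.

Our subject is the existence theorem only. We do not reprove the separate result of \cite{LS18} that, in the terminal case, a sparsifier with extra polylogarithmic factors in its size can be found in almost-linear time.

\subsection{Technical Overview}

The energies of the demands in $\mc S$ are described by a $d\times d$ matrix $F$, which is initially the identity. As the weight of one edge runs from $0$ (deletion) to $\infty$ (contraction), $F$ moves along a line in a rank one direction. The nearer end of this range is at most twice the edge's own contribution to $F$ away. We consider two moves: going to that end, and going equally far in the opposite direction.

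Averaged over the two moves, a smooth function of $F$ has no first-order change. For a suitable smoothing of $\norm{F-I}/\ep$ and a suitable edge among the current $m$, the remaining change is $O(d/(\ep^2m^2))$. We subtract from this function a reward $M/m$, where $M$ is the target number of edges. One of the two moves removes an edge, so the reward grows by at least $M/(2m^2)$ on average. If $M$ is a large multiple of $d/\ep^2$, one of the moves must lower the total. Thus a single inequality controls both error and progress. It refers only to the current graph, so it does not matter that each move changes the flows on the other edges.

The ingredients have precedents. The matrix $F$, its decomposition over edges, and the plan of removing edges by steps that preserve $F$ on average come from \cite{LS18}. Bravo-Hermsdorff and Gunderson \cite{BG19} treat deletion, contraction and reweighting as one family and choose among them without bias in $L^+$. Our pair of moves is such a choice with equal probabilities. Our smoothed norm consists of the two barriers of \cite{BSS12} with their position optimized. This is the dual form of the $\ell_{1/2}$-regularized maximum eigenvalue of Allen-Zhu, Liao and Orecchia \cite{ALO15}, whose regularizer is also used in \cite{PV23,LWZ24}. For subgraphs, Reis and Rothvoss \cite{RR20} use the symmetry between deleting and doubling an edge, and Vaughn \cite{Vau26} descends on a spectral penalty minus a reward. What we add is the combination of symmetric one-edge moves with the reward $M/m$, which makes concentration bounds, phases and partial colorings unnecessary. No theorem from these papers is used in the proof.

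\section{Preliminaries}

\subsection{Graphs and Laplacians}

A graph $H$ with weights $w_e>0$ has Laplacian $L_H=\sum_e w_eb_eb_e^T$, where $b_e$ is the difference of the indicator vectors of the endpoints of $e$. The graph is connected exactly when $L_H$ is positive definite on $\one^\perp$, and then the pseudoinverse $L_H^+$ is its inverse on that space. We write $\norm{\cdot}$ for the operator norm and $\preceq$ for the positive semidefinite order.

We allow parallel edges and loops, with $b_e=0$ for a loop. Contracting an edge turns its parallel copies into loops, so a deletion or contraction removes exactly one edge. At the end one may discard loops and combine parallel edges without changing the Laplacian.

\subsection{Rank one updates}

\begin{fact}[Sherman--Morrison]\label{fact:sm}
If $A$ is positive definite and $1+z\,v^TA^{-1}v>0$, then $A+zvv^T$ is positive definite and
\[
(A+zvv^T)^{-1}=A^{-1}-\frac{z}{1+z\,v^TA^{-1}v}\,A^{-1}vv^TA^{-1}.
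\]
\end{fact}

The \emph{leverage score} of an edge $e$ of a connected graph $H$ is $\tau_e:=w_eb_e^TL_H^+b_e\ge0$. For $z\in[-1,\infty]$, let $H(e,z)$ be the graph in which $w_e$ is replaced by $(1+z)w_e$. Here $z=-1$ means deleting $e$ and $z=\infty$ means contracting it. The following formula is standard.

\begin{proposition}\label{prop:update}
Suppose that $z$ is finite and $1+z\tau_e>0$, or that $z=\infty$ and $\tau_e>0$. Then $H':=H(e,z)$ is connected, and every $x\in\R^{V(H)}$ with $x\perp\one$ satisfies
\[
x_{H'}^TL_{H'}^+x_{H'}=x^TL_H^+x-\frac{z}{1+z\tau_e}\,w_e\,(x^TL_H^+b_e)^2,
\]
where the fraction is read as $1/\tau_e$ if $z=\infty$.
\end{proposition}

\begin{proof}
For finite $z$, apply Fact~\ref{fact:sm} on $\one^\perp$. For $z=\infty$, connectivity is clear. Completing the square gives, for all $g\in\R^{V(H)}$,
\[
2x^Tg-g^TL_Hg=x^TL_H^+x-h^TL_Hh,\qquad\text{where }h:=L_H^+x-g.
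\]
So in any connected graph the energy of $x$ is the maximum of the left side over $g$. Contracting $e$ restricts this maximum to $b_e^Tg=0$, that is, to $b_e^Th=b_e^TL_H^+x$. By Cauchy--Schwarz, the least value of $h^TL_Hh$ under this constraint is $(b_e^TL_H^+x)^2/(b_e^TL_H^+b_e)$, attained at a multiple of $L_H^+b_e$.
\end{proof}

\section{Existence of linear-size sparsifiers}

Fix a matrix $Y$ whose $d$ columns form a basis of $\mc S$ with $Y^TL_G^+Y=I$. For a connected reweighted minor $H$ of $G$, obtain $Y_H$ by applying $x\mapsto x_H$ to each column, and put
\[
F_H:=Y_H^TL_H^+Y_H .
\]
The demand $x=Ya$ has energy $a^Ta$ in $G$ and energy $a^TF_Ha$ in $H$. Hence $H$ is an $(\mc S,\ep)$-spectral subspace sparsifier if and only if $\norm{F_H-I}\le\ep$.

We use two propositions, proved in Sections~\ref{sec:moves} and~\ref{sec:cheap}. The first supplies the moves.

\begin{proposition}\label{prop:moves}
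Let $H$ be a connected reweighted minor of $G$ with $m$ edges. For each edge $e$ there are a vector $u_e\in\R^d$ and connected reweighted minors $H_{e,+}$ and $H_{e,-}$ of $H$ with these properties:
\begin{itemize}
\item (Symmetry) $F_{H_{e,\pm}}=F_H\pm u_eu_e^T$.
\item (Removal) One of $H_{e,+},H_{e,-}$ has $m-1$ edges, and the other has $m-1$ or $m$.
\item (Total size) $\sum_e u_eu_e^T\preceq 2F_H$.
\end{itemize}
\end{proposition}

The second concerns a smoothed operator norm. For a symmetric $d\times d$ matrix $X$, let
\begin{equation}\label{eq:phi}
\Phi(X):=\min_{t>\norm{X}}\left\{t+\frac1{2d}\Tr\left[(tI-X)^{-1}+(tI+X)^{-1}\right]\right\}.
\end{equation}
The expression in braces tends to infinity at both ends of the range of $t$, so the minimum is attained. Clearly $\Phi(X)\ge\norm{X}$ and $\Phi(0)=\min_{t>0}(t+1/t)=2$.

\begin{proposition}\label{prop:cheap}
Let $X$ be a symmetric $d\times d$ matrix and let $\kappa>0$. Suppose that $v_1,\dots,v_m\in\R^d$ satisfy $\sum_i v_iv_i^T\preceq\kappa I$ and that $m\ge8\kappa d$. Then some $v=v_i$ satisfies
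\[
\frac{\Phi(X+vv^T)+\Phi(X-vv^T)}2\le\Phi(X)+\frac{3\kappa^2d}{m^2}.
\]
\end{proposition}

The sparsifier is found by greedy descent on the potential $\Psi$ defined by
\[
M:=\left\lceil\frac{900\,d}{\ep^2}\right\rceil,\qquad
X_H:=\frac3\ep\,(F_H-I),\qquad
\Psi(H):=\Phi(X_H)-\frac{M}{|E(H)|}.
\]

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\Greedy(G,\mc S,\ep)$}
$H\gets G$\;
\While{$|E(H)|>M$}{
  $H\gets$ a graph minimizing $\Psi$ among all $H_{e,+}$ and $H_{e,-}$ with $e\in E(H)$\;
}
\Return{$H$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|E(G)|>M$. Call a connected reweighted minor $H$ of $G$ \emph{good} if $|E(H)|\ge M$ and $\Psi(H)\le2$. Since $X_G=0$, the graph $G$ is good.

\textbf{Approximation.} A good $H$ has $\norm{X_H}\le\Phi(X_H)\le\Psi(H)+1\le3$. Thus $\norm{F_H-I}\le\ep$, and $H$ is an $(\mc S,\ep)$-spectral subspace sparsifier.

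\textbf{Descent.} Let $H$ be good with $m>M$ edges, and put $v_e:=\sqrt{3/\ep}\,u_e$. Since $F_H\preceq2I$, ``Symmetry'' and ``Total size'' give
\[
X_{H_{e,\pm}}=X_H\pm v_ev_e^T
\qquad\text{and}\qquad
\sum_e v_ev_e^T\preceq\frac{12}{\ep}\,I .
\]
As $m>M\ge96d/\ep$, Proposition~\ref{prop:cheap} applies with $\kappa=12/\ep$. Let $e$ be the edge it selects. By ``Removal,''
\begin{align*}
\frac{\Psi(H_{e,+})+\Psi(H_{e,-})}2-\Psi(H)
&\le\frac{432\,d}{\ep^2m^2}-\frac12\left(\frac M{m-1}-\frac Mm\right)\\
&\le\frac{432\,d}{\ep^2m^2}-\frac{450\,d}{\ep^2m^2}\;\le\;-\frac1{m^2}.
\end{align*}
So the next iteration lowers $\Psi$ by at least $1/|E(G)|^2$. It leaves at least $m-1\ge M$ edges, so the new graph is good.

\textbf{Termination.} Good graphs have $-1\le\Psi\le2$. The loop therefore ends after at most $3|E(G)|^2$ iterations, and it returns a good graph with $M$ edges.
\end{proof}

\subsection{Two opposite moves on an edge}\label{sec:moves}

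\begin{proof}[Proof of Proposition~\ref{prop:moves}]
Put $y_e:=\sqrt{w_e}\,Y_H^TL_H^+b_e$ and $u_e:=y_e/\sqrt{\max(\tau_e,1-\tau_e)}$.

\textbf{Total size.} The maximum is at least $1/2$, so
\[
\sum_e u_eu_e^T\preceq2\sum_e y_ey_e^T=2\,Y_H^TL_H^+L_HL_H^+Y_H=2F_H .
\]

\textbf{Symmetry.} Let $H_{e,\pm}:=H(e,z_\pm)$, with $z_\pm\in[-1,\infty]$ as in the table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & z_+ & z_- & -z_\pm/(1+z_\pm\tau_e)\\ \hline
\tau_e<1/2 & -1\ \text{(delete)} & 1/(1-2\tau_e) & \pm1/(1-\tau_e)\\
\tau_e\ge1/2 & -1/(2\tau_e) & \infty\ \text{(contract)} & \pm1/\tau_e
\end{array}
\]
Each finite $z_\pm$ has $1+z_\pm\tau_e\ge1/2$, and we contract only if $\tau_e\ge1/2$. By Proposition~\ref{prop:update}, both graphs are connected and
\[
F_{H_{e,\pm}}=F_H-\frac{z_\pm}{1+z_\pm\tau_e}\,y_ey_e^T=F_H\pm u_eu_e^T .
\]

\textbf{Removal.} Each row of the table contains a deletion or a contraction, and no move removes an edge other than $e$.
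\end{proof}

\subsection{Choosing the edge}\label{sec:cheap}

\begin{proof}[Proof of Proposition~\ref{prop:cheap}]
Let $t$ attain the minimum in \eqref{eq:phi}, and put $A_1:=tI-X$ and $A_2:=tI+X$. The derivative in $t$ vanishes, which says that $\Tr(A_1^{-2}+A_2^{-2})=2d$. Cauchy--Schwarz on the $2d$ eigenvalues then gives $\Tr(A_1^{-1}+A_2^{-1})\le2d$. The positive definite matrix $N:=A_1^{-1}+A_2^{-1}+A_1^{-2}+A_2^{-2}$ therefore satisfies
\[
\sum_i v_i^TNv_i\le\kappa\Tr N\le4\kappa d .
\]
Choose $v=v_i$ to minimize $v^TNv$, and put $p_j:=v^TA_j^{-1}v$ and $q_j:=v^TA_j^{-2}v$. These numbers are nonnegative, and
\begin{equation}\label{eq:small}
(p_1+p_2)+(q_1+q_2)\le\frac{4\kappa d}m\le\frac12 .
\end{equation}
By Fact~\ref{fact:sm}, the four matrices $A_j\pm vv^T$ are positive definite, and
\[
\frac{\Tr(A_j+vv^T)^{-1}+\Tr(A_j-vv^T)^{-1}}2-\Tr A_j^{-1}
=\frac12\left(\frac{q_j}{1-p_j}-\frac{q_j}{1+p_j}\right)
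=\frac{p_jq_j}{1-p_j^2}\le\frac43\,p_jq_j .
\]
Their positive definiteness means that $t>\norm{X\pm vv^T}$, so the same $t$ may be used in \eqref{eq:phi} to bound $\Phi(X\pm vv^T)$ from above. Hence
\[
\frac{\Phi(X+vv^T)+\Phi(X-vv^T)}2-\Phi(X)
\le\frac2{3d}\,(p_1+p_2)(q_1+q_2)
\le\frac2{3d}\left(\frac{2\kappa d}m\right)^2
\le\frac{3\kappa^2d}{m^2},
\]
where the middle step uses \eqref{eq:small} and $ab\le\bigl(\frac{a+b}2\bigr)^2$.
\end{proof}

\end{document}
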